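\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Pros}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jp}[1]{\langle #1\rangle}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf A short proof of global regularity for the anisotropic}
\smallskip
\centerline{\Large\bf dissipative surface quasi-geostrophic equation}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}~~%
We give a short, self-contained proof of Ye's theorem that the surface quasi-geostrophic equation with dissipation $\mu\Lambda_{x_1}^{2\alpha}+\nu\Lambda_{x_2}^{2\beta}$ is globally well-posed in $H^s(\R^2)$, $s\ge2$, when $2\alpha\beta+\max\{\alpha,\beta\}>1$. All nonlinear terms in the $H^1$-estimate are handled by one application of H\"older's inequality to finite differences in the more dissipative direction. One bilinear estimate, proved by the Cauchy--Schwarz inequality, then gives the $H^s$-bound, uniqueness and local existence. No fractional Leibniz rule, Besov space, logarithmic inequality or intermediate $H^2$-estimate is needed.

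\vskip .1in
{\bf AMS Subject Classification 2020:}\quad 35Q35; 35B45; 35B65; 76D03.

\vskip .2in
\section{Introduction}

The subject of this paper is the anisotropic surface quasi-geostrophic (SQG) equation
\begin{equation}\label{SQG}
\left\{\aligned
&\partial_{t}\theta+u\cdot\nabla\theta+\mu\Lambda_{x_{1}}^{2\alpha}\theta+\nu\Lambda_{x_{2}}^{2\beta}\theta=0,\qquad x\in\R^2,\ t>0,\\
&\theta(x,0)=\theta_{0}(x).
\endaligned\right.
\end{equation}
Here $\theta$ is real-valued, $\mu,\nu>0$, $\alpha,\beta\in(0,1)$, and $\Lambda_{x_j}^{\gamma}$ is the Fourier multiplier with symbol $|\xi_j|^{\gamma}$. The velocity is
$$u=\mathcal R^{\perp}\theta=(-\mathcal R_2\theta,\ \mathcal R_1\theta),\qquad \mathcal R_j=\partial_{x_j}(-\Delta)^{-1/2}.$$

The SQG equation comes from geophysics, and its mathematical study goes back to Constantin, Majda and Tabak \cite{CMT}. With the isotropic dissipation $(-\Delta)^{\alpha}$, solutions are globally regular for $\alpha>\frac12$ \cite{Re,CW} and for $\alpha=\frac12$ \cite{KNV,CaV,CV}. Wu, Xu and Ye \cite{WXY} showed that a full second derivative in a single direction is also enough. For \eqref{SQG}, Ye \cite{Ye1} proved the following result, which we prove again here.

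\begin{thm}\label{main}
Suppose that $\alpha,\beta\in(0,1)$ obey
\begin{equation}\label{range}
\beta>\frac{1}{2\alpha+1}\ \text{ if }\ \alpha\le\frac12,\qquad\quad
\beta>\frac{1-\alpha}{2\alpha}\ \text{ if }\ \alpha>\frac12.
\end{equation}
For every $s\ge2$ and $\theta_0\in H^s(\R^2)$, problem \eqref{SQG} has a global solution with
\begin{equation}\label{class}
\theta\in C([0,T];H^{s}(\R^{2})),\qquad \Lambda_{x_{1}}^{\alpha}\theta,\ \Lambda_{x_{2}}^{\beta}\theta\in L^{2}(0,T;H^{s}(\R^{2}))
\end{equation}
for all $T>0$. It is unique, even among distributional solutions in $L^\infty(0,T;H^1(\R^2))$.
\end{thm}

We know of two earlier proofs. The one in \cite{Ye1} estimates the four cubic terms of the $H^1$-identity one by one, in two ranges of exponents, with the Kenig--Ponce--Vega commutator estimate. It closes through a logarithmic Sobolev inequality and a new logarithmic Gronwall lemma, and it reaches $H^s$ by way of a separate $H^2$-estimate. The second proof, also due to Ye \cite{Ye2}, removes the logarithms by measuring $u$ in finite Lebesgue norms. It retains the commutator estimates, the division into cases and the $H^2$-step, uses several anisotropic interpolation inequalities, and takes the local theory from \cite{Ye1}. Amara and Benameur \cite{AB} and Amara \cite{Am} treat rougher data for some of the exponents, relying on the estimates of \cite{Ye1}.

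\vskip .1in
Our argument runs as follows. Condition \eqref{range} implies $2\alpha\beta+\max\{\alpha,\beta\}>1$, so by symmetry we may take $\alpha\le\beta$. Since $u$ is divergence free, each cubic term in the $H^1$-identity has the form $\int\partial_{x_2}a\,fg$. We represent this integral by vertical differences $\delta_h$. H\"older's inequality then bounds all the terms by the single quantity
$$\int_{\R}\|\delta_h\theta\|_{L^{2+2/\alpha}}\,\|\delta_h\nabla\theta\|_{L^2}\,\|\nabla\theta\|_{L^{2+2\alpha}}\,\frac{dh}{h^2}.$$
By the maximum principle, the integrand is at most a constant times $|h|^{\kappa-1}X^2$, where $X^2$ is the $H^1$-level energy plus dissipation and
\begin{equation}\label{kappa}
\kappa=\frac{2\alpha\beta+\beta-1}{1+\alpha}.
\end{equation}
The hypothesis says exactly that $\kappa>0$. Hence small $h$ are absorbed by the dissipation, and the remaining $h$ give a term of lower order. The rest of the theorem follows from the bilinear estimate in Lemma \ref{bilinear}, which needs only $\beta>\frac12$.

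Several ingredients are borrowed. The use of the $H^1$-norm and of incompressibility to produce a vertical derivative, as well as the statement of Lemma \ref{GN}, are from \cite{Ye1}. Lemma \ref{bilinear} rests on an observation made there, that vertical regularity of $\theta$ gives horizontal regularity of $u_1$. The avoidance of $\|u\|_{L^\infty}$ is in the spirit of \cite{Ye2}. Our proof of Lemma \ref{GN} is a one-dimensional form of the nonlinear lower bound of Constantin and Vicol \cite{CV}. When $\min\{\alpha,\beta\}=\frac12$, Amara \cite{Am} already passes directly from $H^1$ to $H^s$ by an isotropic estimate on the Fourier side, and we follow him in deducing time continuity from continuity of the norm. Finite differences are used for the critical SQG equation, in a pointwise way, in \cite{CTV,Ca}.

\vskip .1in
The particular form of $\mathcal R^\perp$ plays no role. Call $\T$ \emph{admissible} if $\widehat{\T f}=m\widehat f$, where $m:\R^2\setminus\{0\}\to\mathbb C^2$ is smooth and homogeneous of degree zero, $m(-\xi)=\overline{m(\xi)}$, and $\xi\cdot m(\xi)=0$. We prove the following statement, which contains Theorem \ref{main}.

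\begin{thm}\label{general}
Theorem \ref{main} holds with $u=\T\theta$ for every admissible $\T$.
\end{thm}

\begin{rem}
The choice $m=(\xi_1\xi_2,-\xi_1^2)/|\xi|^2$ gives the incompressible porous medium equation, so \cite[Theorem 1.2]{Ye1} is also covered.
\end{rem}

Section 2 contains the two lemmas, and Section 3 the a priori estimates and the proof of the theorems. The local solution is constructed in Appendix \ref{app}.

\vskip .2in
\section{Preliminaries}

From now on $u=\T\theta$ with $\T$ admissible. The two alternatives in \eqref{range} read $2\alpha\beta+\beta>1$ and $2\alpha\beta+\alpha>1$. Exchanging the two coordinates preserves admissibility and swaps $(\mu,\alpha)$ with $(\nu,\beta)$. We may therefore assume throughout that
\begin{equation}\label{wlog}
0<\alpha\le\beta<1,\qquad 2\alpha\beta+\beta>1 .
\end{equation}
In particular $2\beta^2+\beta>1$, that is, $\beta>\frac12$.

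We use the unitary Fourier transform and write $(\cdot,\cdot)$ for the $L^2$ inner product, $\partial_j=\partial_{x_j}$ and $\jp{\xi}=(1+|\xi|^2)^{1/2}$. Let $J^s$ be the multiplier with symbol $\jp{\xi}^s$, and let $\cL=\mu\Lambda_{x_1}^{2\alpha}+\nu\Lambda_{x_2}^{2\beta}$. The dissipation is measured in the space $V$ with norm
$$\|f\|_V^2=\|f\|_{L^2}^2+\mu\|\Lambda_{x_1}^{\alpha}f\|_{L^2}^2+\nu\|\Lambda_{x_2}^{\beta}f\|_{L^2}^2\le C\|f\|_{H^1}^2 .$$
Unless stated otherwise, $C$ depends only on $\alpha,\beta,\mu,\nu,s$ and $\T$.

Besides the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$, we quote one fact from harmonic analysis \cite{St}: for $1<p<\infty$, the operator $\T$ and the Hilbert transform $\mathcal H$ in $x_2$, normalized to have symbol $i\,\mathrm{sgn}\,\xi_2$, are bounded on $L^p(\R^2)$.

Let $\delta_h^jf(x)=f(x+he_j)-f(x)$. For $0<\gamma<1$, scaling gives $\int_\R|e^{ih\tau}-1|^2|h|^{-1-2\gamma}dh=c_\gamma|\tau|^{2\gamma}$ with $0<c_\gamma<\infty$. By the theorems of Plancherel and Fubini,
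\begin{equation}\label{diff}
\int_{\R}(\delta_h^jf,\delta_h^jg)\,\frac{dh}{|h|^{1+2\gamma}}=c_\gamma\int_{\R^2}|\xi_j|^{2\gamma}\,\widehat f\ \overline{\widehat g}\,d\xi
\end{equation}
for all $f,g\in L^2$ for which the right side converges absolutely.

\begin{lemma}\label{GN}
For $0<\gamma<1$, $j\in\{1,2\}$ and $f\in H^2(\R^2)$,
$$\|\partial_jf\|_{L^{2+2\gamma}}^{2+2\gamma}\le C_\gamma\|f\|_{L^\infty}^{2\gamma}\|\Lambda_{x_j}^{\gamma}\partial_jf\|_{L^2}^2 .$$
\end{lemma}

\begin{proof}
Put $g=\partial_jf$ and $G(x)^2=\int_\R|\delta_h^jg(x)|^2|h|^{-1-2\gamma}dh$. For almost every $x$ and all $\rho>0$, the Cauchy--Schwarz inequality gives
$$|g(x)|=\frac1\rho\Big|\delta_\rho^jf(x)-\int_0^\rho\delta_h^jg(x)\,dh\Big|\le\frac{2\|f\|_{L^\infty}}{\rho}+\rho^\gamma G(x).$$
Where $g(x)\ne0$, take $\rho=4\|f\|_{L^\infty}/|g(x)|$. This yields $|g|^{1+\gamma}\le2(4\|f\|_{L^\infty})^\gamma G$. Now square, integrate and use \eqref{diff}.
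\end{proof}

For $1\le K<\infty$, let $J_K$ be the multiplier with the bounded symbol $\omega_K(\xi)=\min\{\jp{\xi}^s,K\}$.

\begin{lemma}\label{bilinear}
Let $s\ge2$. Whenever the right sides are finite, and with $C$ independent of $K$,
\begin{align}
\|\T f\cdot\nabla g\|_{L^2}&\le C\|f\|_V\|\nabla g\|_V,\label{prod}\\
\|J_K(\T f\cdot\nabla f)-\T f\cdot\nabla J_Kf\|_{L^2}&\le C\|J^sf\|_V\|\nabla f\|_V.\label{comm}
\end{align}
\end{lemma}

\begin{proof}
Write $\eta=\zeta-\xi$ and $k(\xi,\eta)=|\xi_2|/|\xi|+|\eta_2|/|\eta|$. For $\Phi,\Psi\ge0$, define the symmetric bilinear expression
$$B(\Phi,\Psi)(\zeta)=\int_{\R^2}k(\xi,\eta)\Phi(\xi)\Psi(\eta)\,d\xi .$$
The number $\tau=|\xi_2|/|\xi|\le1$ satisfies $\tau\jp{\xi_1}\le\jp{\xi_2}$, so $\tau\le\tau^\beta\le\jp{\xi_2}^\beta\jp{\xi_1}^{-\beta}$. The same holds for $\eta$, whence
$$\frac{k(\xi,\eta)}{\jp{\xi_2}^\beta\jp{\eta_2}^\beta}\le\frac1{\jp{\xi_1}^\beta\jp{\eta_2}^\beta}+\frac1{\jp{\eta_1}^\beta\jp{\xi_2}^\beta}.$$
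Since $2\beta>1$, the right side is square integrable in $\xi$, uniformly in $\zeta$. Applying the Cauchy--Schwarz inequality in $\xi$ and then integrating in $\zeta$, we get
\begin{equation}\label{B}
\|B(\Phi,\Psi)\|_{L^2}\le C\|\jp{\xi_2}^\beta\Phi\|_{L^2}\|\jp{\xi_2}^\beta\Psi\|_{L^2}.
\end{equation}

Because $m(\xi)$ is a bounded multiple of $(-\xi_2,\xi_1)/|\xi|$, we have $|m(\xi)\cdot\eta|\le Ck(\xi,\eta)|\eta|$. Thus $|\widehat{\T f\cdot\nabla g}|\le CB(|\widehat f|,|\xi||\widehat g|)$, and \eqref{prod} follows from \eqref{B}. In \eqref{comm} the convolution has the extra factor $\omega_K(\xi+\eta)-\omega_K(\eta)$. By the mean value theorem,
$$|\omega_K(\xi+\eta)-\omega_K(\eta)|\,|\eta|\le\big|\jp{\xi+\eta}^s-\jp{\eta}^s\big|\,|\eta|\le C\big(\jp{\xi}^s|\eta|+|\xi|\jp{\eta}^s\big).$$
So the Fourier transform of the function on the left of \eqref{comm} is bounded by $CB(\jp{\xi}^s|\widehat f|,|\xi||\widehat f|)$, and \eqref{B} applies again.
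\end{proof}

\vskip .2in
\section{The proof of Theorems \ref{main} and \ref{general}}

In the first two propositions, $\theta\in C([0,T];H^2)$ is a solution of \eqref{SQG}. The equation then gives $\theta\in C^1([0,T];L^2)$, which justifies the computations. We start with the usual maximum principle (compare \cite{Re,CC}).

\begin{Pros}\label{maxp}
For $0\le t\le T$, we have $\|\theta(t)\|_{L^2}\le\|\theta_0\|_{L^2}$ and $\|\theta(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty}$.
\end{Pros}

\begin{proof}
Let $n\ge2$ be even. Since $\delta_h^j\theta\,\delta_h^j(\theta^{n-1})\ge0$, formula \eqref{diff} shows that
$$\frac1n\frac{d}{dt}\|\theta\|_{L^n}^n=-(\cL\theta,\theta^{n-1})\le0 .$$
Take $n=2$, and then let $n\to\infty$.
\end{proof}

The next proposition is the heart of the proof.

\begin{Pros}\label{H1}
There is a constant $C$, depending also on $\|\theta_0\|_{L^2}$ and $\|\theta_0\|_{L^\infty}$ but not on $T$, such that
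$$\|\nabla\theta(t)\|_{L^2}^2+\int_0^t\|\nabla\theta\|_V^2\,d\tau\le\big(\|\nabla\theta_0\|_{L^2}^2+Ct\big)e^{2t},\qquad 0\le t\le T.$$
\end{Pros}

\begin{proof}
In this proof constants may depend on the two norms in Proposition \ref{maxp}. Set $X=\|\nabla\theta\|_V$, $\delta_h=\delta_h^2$ and
$$p=2+2\beta,\qquad q=2+2\alpha,\qquad r=2+\frac2\alpha .$$
Then $\frac1q+\frac1r=\frac12$, $r>4>p$, and $\frac pr+\beta=1+\kappa$, where $\kappa>0$ by \eqref{kappa} and \eqref{wlog}. Testing \eqref{SQG} with $-\Delta\theta$ gives
\begin{equation}\label{H1id}
\frac12\frac{d}{dt}\|\nabla\theta\|_{L^2}^2+X^2=\|\nabla\theta\|_{L^2}^2-I,\qquad
I=\sum_{j,k=1}^2\int_{\R^2}\partial_ju_k\,\partial_k\theta\,\partial_j\theta\,dx .
\end{equation}

Three of the four terms of $I$ contain $\partial_2\theta$, and the fourth contains $\partial_1u_1=-\partial_2u_2$. So each has the form $\pm(\partial_2a,fg)$, where $a\in\{\theta,u_2\}$ and $f,g$ are first derivatives of $\theta$, $u_1$ or $u_2$. Note that $fg\in L^2$. As $\partial_2=\Lambda_{x_2}\mathcal H$, formula \eqref{diff} with $\gamma=\frac12$ gives
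$$(\partial_2a,fg)=\frac1{c_{1/2}}\int_\R\big(\delta_h\mathcal Ha,\ g(\cdot+he_2)\,\delta_hf+f\,\delta_hg\big)\,\frac{dh}{h^2}.$$
The operators $\mathcal H$ and $\T$ commute with $\delta_h$ and $\nabla$ and are bounded on $L^r$, $L^2$ and $L^q$. Hence H\"older's inequality yields
\begin{equation}\label{key}
|I|\le C\int_\R\|\delta_h\theta\|_{L^r}\,\|\delta_h\nabla\theta\|_{L^2}\,\|\nabla\theta\|_{L^q}\,\frac{dh}{h^2}.
\end{equation}

Apply Lemma \ref{GN} with $(j,\gamma)=(1,\alpha)$, $(2,\alpha)$ and $(2,\beta)$. Since $\alpha\le\beta$, we obtain
$$\|\nabla\theta\|_{L^q}^q+\|\partial_2\theta\|_{L^p}^p\le CX^2 .$$
From $r>p$, Proposition \ref{maxp} and $\|\delta_h\theta\|_{L^p}\le|h|\,\|\partial_2\theta\|_{L^p}$ we get
$$\|\delta_h\theta\|_{L^r}^r\le C\|\delta_h\theta\|_{L^p}^p\le C\min\{|h|^pX^2,\,1\}.$$
Finally, Plancherel's theorem gives
$$\|\delta_h\nabla\theta\|_{L^2}\le C\min\{|h|^\beta,\,1\}\,X .$$
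In \eqref{key} we use the first entry of each minimum for $|h|\le\rho$ and the second for $|h|>\rho$. The result is
$$|I|\le CX^2\int_0^\rho h^{\kappa-1}dh+CX^{1+\frac2q}\int_\rho^\infty\frac{dh}{h^2}
\le C_0\rho^\kappa X^2+C_0\rho^{-1}X^{1+\frac2q}.$$
Fix $\rho$ by $C_0\rho^\kappa=\frac14$. Since $1+\frac2q<2$, Young's inequality gives $|I|\le\frac12X^2+C$. Thus \eqref{H1id} becomes
$$\frac{d}{dt}\|\nabla\theta\|_{L^2}^2+X^2\le2\|\nabla\theta\|_{L^2}^2+C,$$
and Gronwall's inequality finishes the proof.
\end{proof}

The integral bounded in Proposition \ref{H1} controls every higher norm. We state this without assuming continuity in $H^s$, so that it also serves for the local theory.

\begin{Pros}\label{Hs}
Let $s\ge2$, and let $\theta\in C([0,T];L^2)\cap L^\infty(0,T;H^s)$ solve \eqref{SQG}, with $J^s\theta\in L^2(0,T;V)$. Then $\theta\in C([0,T];H^s)$ and
\begin{equation}\label{Hsineq}
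\|\theta(t)\|_{H^s}^2+\int_0^t\|J^s\theta\|_V^2\,d\tau\le\|\theta_0\|_{H^s}^2+C\int_0^t\big(1+\|\nabla\theta\|_V^2\big)\|\theta\|_{H^s}^2\,d\tau .
\end{equation}
\end{Pros}

\begin{proof}
The equation gives $\partial_t\theta\in L^\infty(0,T;L^2)$, so we may test it with $J_K^2\theta$. Using $(u\cdot\nabla J_K\theta,J_K\theta)=0$, we find
$$\frac12\frac{d}{dt}\|J_K\theta\|_{L^2}^2+\|J_K\theta\|_V^2=\|J_K\theta\|_{L^2}^2-\big(J_K(u\cdot\nabla\theta)-u\cdot\nabla J_K\theta,\,J_K\theta\big).$$
By \eqref{comm} and Young's inequality, the right side is bounded in absolute value by
$$\tfrac12\|J^s\theta\|_V^2+C\big(1+\|\nabla\theta\|_V^2\big)\|\theta\|_{H^s}^2,$$
which is integrable in time and independent of $K$. Integrating and letting $K\to\infty$, we obtain \eqref{Hsineq} by monotone convergence.

The same identity bounds $|\frac{d}{dt}\|J_K\theta\|_{L^2}^2|$ by an integrable function independent of $K$. Hence the pointwise limit $\|\theta(t)\|_{H^s}^2$ is continuous in $t$. Also, $\theta$ is weakly continuous in $H^s$, being bounded in $H^s$ and continuous in $L^2$. Together these give $\theta\in C([0,T];H^s)$.
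\end{proof}

Our last estimate compares two solutions. We allow source terms for use in the appendix.

\begin{Pros}\label{stab}
Let $\theta\in L^\infty(0,T;H^2)$ and $\widetilde\theta\in L^\infty(0,T;H^1)$ solve the equation in \eqref{SQG} with right sides $F,\widetilde F\in L^2(0,T;L^2)$, respectively. Then $w=\theta-\widetilde\theta$ satisfies
$$\frac{d}{dt}\|w\|_{L^2}^2\le C\big(1+\|\theta\|_{H^2}^2\big)\|w\|_{L^2}^2+\|F-\widetilde F\|_{L^2}^2 .$$
\end{Pros}

\begin{proof}
We have
$$\partial_tw+\T\widetilde\theta\cdot\nabla w+\cL w=-\T w\cdot\nabla\theta+F-\widetilde F .$$
Here $w\in L^2(0,T;H^1)$ and $\partial_tw\in L^2(0,T;H^{-1})$. Therefore $w\in C([0,T];L^2)$ and $\frac{d}{dt}\|w\|_{L^2}^2=2\langle\partial_tw,w\rangle$ (see \cite[Chapter III, Lemma 1.2]{Te}). The transport term drops out, and \eqref{prod} gives
$$\frac12\frac{d}{dt}\|w\|_{L^2}^2+\|w\|_V^2\le\Big(\|w\|_{L^2}+C\|\nabla\theta\|_V\|w\|_V+\|F-\widetilde F\|_{L^2}\Big)\|w\|_{L^2}.$$
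Now use Young's inequality and $\|\nabla\theta\|_V\le C\|\theta\|_{H^2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Uniqueness follows from Proposition \ref{stab} with $F=\widetilde F=0$ and Gronwall's inequality. By Proposition \ref{local} below, there is a maximal solution on an interval $[0,T^*)$, and it satisfies \eqref{class} for all $T<T^*$. Suppose that $T^*<\infty$. Proposition \ref{H1} gives $\int_0^{T^*}\|\nabla\theta\|_V^2\,dt<\infty$. By \eqref{Hsineq} and Gronwall's inequality, $\|\theta(t)\|_{H^s}$ is then bounded on $[0,T^*)$. Proposition \ref{local}, applied at a time close to $T^*$, extends the solution beyond $T^*$. This contradiction shows that $T^*=\infty$.
\end{proof}

\vskip .2in
\appendix
\section{Local well-posedness theory of \eqref{SQG}}\label{app}

We use the Friedrichs scheme, as in \cite{Ye1}. The estimates it requires have already been proved.

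\begin{Pros}\label{local}
Assume \eqref{wlog}, and let $s\ge2$, $R\ge1$ and $\|\theta_0\|_{H^s}^2\le R$. Then \eqref{SQG} has a solution satisfying \eqref{class} with $T=c/R$, where $c>0$ does not depend on $\theta_0$ or $R$.
\end{Pros}

\begin{proof}
Let $P_N$ be the orthogonal projection onto frequencies $|\xi|\le N$. The problem
$$\partial_t\theta^N+P_N(\T\theta^N\cdot\nabla\theta^N)+\cL\theta^N=0,\qquad\theta^N(0)=P_N\theta_0,$$
is an ordinary differential equation in $P_NL^2$ with a locally Lipschitz vector field. Its solution is global because the $L^2$-norm does not increase.

Since $P_NJ_K^2\theta^N=J_K^2\theta^N$, the proof of \eqref{Hsineq} applies unchanged to $\theta^N$. As $\|\nabla\theta^N\|_V\le C\|\theta^N\|_{H^s}$, a continuity argument gives
\begin{equation}\label{unif}
\|\theta^N(t)\|_{H^s}^2+\int_0^t\|J^s\theta^N\|_V^2\,d\tau\le2R,\qquad 0\le t\le T=c/R .
\end{equation}

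Next, $\theta^N$ solves the equation in \eqref{SQG} with right side $F^N=(1-P_N)(\T\theta^N\cdot\nabla\theta^N)$. By the Sobolev embeddings,
$$\|F^N\|_{L^2}\le N^{-1}\|\nabla(\T\theta^N\cdot\nabla\theta^N)\|_{L^2}\le CN^{-1}\|\theta^N\|_{H^2}^2\le CRN^{-1}.$$
Proposition \ref{stab} and Gronwall's inequality show that $(\theta^N)$ is a Cauchy sequence in $C([0,T];L^2)$. By interpolation with \eqref{unif}, it converges in $C([0,T];H^1)$. The limit $\theta$ therefore solves \eqref{SQG}, and it inherits \eqref{unif} by weak lower semicontinuity. Proposition \ref{Hs} now gives $\theta\in C([0,T];H^s)$.
\end{proof}

\end{document}
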